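\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
\LARGE\textbf{Anomalous scaling for droplet deposition and coalescence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Family--Meakin model of breath figures, in which $D$-dimensional droplets fall at random on $\R^d$ and merge on contact. Simulations have indicated since 1988 that the small droplets follow a power law whose exponent $\tau$ is not given by dimensional analysis. We prove, for all integers $D>d\ge1$, that the time-averaged size distribution lies between two power laws with exponents strictly between $1+(d-1)/D$ and $1+d/D$. The same estimates give polynomial upper and lower bounds for the dry area and the number of droplets. They hold for a class of merging rules, within which we show that $\tau$ is not determined by $d$ and $D$. The proof rests on a comparison, at every scale, between the area left uncovered by the larger droplets and their total perimeter.
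\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the patterns formed when vapour condenses on a cold surface, known as breath figures \cite{BK}. Droplets nucleate, grow and merge. A merger conserves volume and therefore frees part of the surface, where new droplets appear. After a long time, droplets of all sizes coexist, the smaller ones filling the gaps between the larger. The standard model for this process is due to Family and Meakin \cite{FM1,FM2}.

Dimensional analysis predicts the size of the largest droplets, but says little about the number of small ones. There are two elementary possibilities. The small droplets might occupy a fixed proportion of the surface, or they might be confined to thin collars around the largest droplets. Simulations suggest that the truth is a power law strictly in between. We prove this for time averages, in every dimension and with no mean-field approximation. We also prove that the power depends on the rule by which droplets merge.

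\subsection{Description of the model}

Fix integers $D>d\ge1$ and set $\kappa=D-d$. A \emph{droplet} $X$ has a centre $x_X\in\R^d$ and a mass $s_X\in\N$. Its radius is $r_X=s_X^{1/D}$, and it covers the open ball $B_X=B(x_X,r_X)$ in $\R^d$. Thus $(d,D)=(2,3)$ describes dew on a plate and $(d,D)=(1,3)$ describes dew on a fibre.

Fix $\lambda\ge0$ and a symmetric function $h$ such that
\[
0\le h(r,r')\le\lambda\min(r,r').
\]
We say that $X$ and $Y$ are \emph{in contact} if
\[
|x_X-x_Y|<r_X+r_Y+h(r_X,r_Y).
\]
To \emph{merge} them is to replace them by one droplet of mass $s_X+s_Y$ at their centre of mass. The Family--Meakin model is the case $h=0$, and the reader may keep this case in mind until Section \ref{sec:rule}.

Let $\Pi$ be a Poisson process of unit intensity on $\R^d\times(0,\infty)$, whose points we call \emph{raindrops}. The surface is initially empty. For each $(y,t)\in\Pi$, a droplet of mass $1$ is added at $y$ at time $t$ and is declared active. As long as the active droplet is in contact with some other droplet, it merges with one of them, and the result is active. These mergers all take place at time $t$, one after another. The partner is chosen by any fixed measurable rule which commutes with translations and looks only at the active droplet and those in contact with it. We check in Appendix \ref{app:con} that this defines a process on the whole of $\R^d$, for all time, whose law is invariant under translations.

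By the \emph{density} of a family of objects we mean their expected number per unit volume. For $r\ge1$, write $N(r,t)$ for the density of droplets of radius at least $r$ at time $t$, and set
\[
p(r,t)=\PP(\text{no droplet of radius at least $r$ covers $0$ at time $t$}).
\]
Then $N(1,t)$ is the density of all droplets and $p(1,t)$ is the proportion of the surface which is dry, called the porosity. Our main results concern the averages
\[
\bar N(r,T)=\frac1T\int_0^TN(r,t)\,dt,\qquad \bar p(r,T)=\frac1T\int_0^Tp(r,t)\,dt.
\]

\subsection{Review of earlier work}

Write $n(s,t)$ for the density of droplets of mass $s$, and $S(t)=t^{-1}\sum_ss^2n(s,t)$ for the mean mass. On the basis of simulations, Family and Meakin \cite{FM1,FM2} proposed the scaling form
\begin{equation}\label{FM}
n(s,t)\approx s^{-\theta}f(s/S(t)),\qquad S(t)\approx t^{D/\kappa},\qquad \theta=1+\frac dD,
\end{equation}
where $f(x)$ behaves like $x^{\theta-\tau}$ for small $x$. The number $\tau$ is called the polydispersity exponent. It is found numerically to lie strictly between $1$ and $\theta$. In our notation the prediction reads
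\begin{equation}\label{gamma}
p(r,t)\approx\left(\frac r{R(t)}\right)^{\gamma},\qquad N(r,t)\approx r^{-d}p(r,t),\qquad R(t)=t^{1/\kappa},
\end{equation}
with $\gamma=D(\theta-\tau)$. A law of this form, with $\gamma=1/3$, had already been assumed by Le Fevre and Rose \cite{LR} in their theory of heat transfer by dropwise condensation. See also \cite{RG} and the survey \cite{M}.

The exponent $\tau$ has proved difficult to explain. Cueille and Sire \cite{CS} derived and studied a mean-field equation for the model. Blackman and Brochard \cite{BB} argued from assumptions on the collision rates that, when $D=3$, one should have $\tau=7/6$ for $d=1$ and $\tau=19/12$ for $d=2$. Blaschke, Lapp, Hof and Vollmer \cite{BLHV}, and then Stricker and Vollmer \cite{SV}, reported deviations from these values and suggested that $\tau$ is not universal. These works are heuristic, numerical or experimental. We know of no earlier proof of either of the inequalities $\tau>1$ and $\tau<\theta$, or that the porosity decays polynomially.

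The closest rigorous result is static. Larman \cite{L} showed that the residual set of any packing of disks in the plane has dimension bounded away from $1$. Aste \cite{A} discussed the relation between such packings and breath figures. For $d\ge2$, curvature thus gives a geometric reason to expect $\gamma<1$, and our use of collars in Section \ref{sec:lower} is in this spirit. There is no such reason for $d=1$, since intervals can tile the line. Nor can packing geometry give $\gamma>0$, or show that the gaps contain any droplets.

\subsection{Statement of results}

Throughout, $c$ and $C$ denote positive constants depending only on $d$, $D$ and $\lambda$, whose values may vary. We write $f\asymp g$ if $cg\le f\le Cg$. The first result confirms the two exponents in \eqref{FM} which come from dimensional analysis.

\begin{theorem}\label{th:growth}
For all $t\ge1$, we have $S(t)\asymp t^{D/\kappa}$. Moreover, there are constants $c_0,C_0\in(0,\infty)$ such that the droplets with radius between $c_0R(t)$ and $C_0R(t)$ carry at least half of the mass at time $t$. In particular, their density is of order $R(t)^{-d}$.
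\end{theorem}

Our main result describes all the smaller scales, down to a single raindrop.

\begin{theorem}\label{th:main}
There are constants $0<a\le b<1$ and $c_*>0$, depending only on $d$, $D$ and $\lambda$, such that, whenever $1\le r\le r'\le c_*R(T)$,
\begin{equation}\label{ratio}
c\left(\frac{r'}r\right)^a\le\frac{\bar p(r',T)}{\bar p(r,T)}\le C\left(\frac{r'}r\right)^b
\end{equation}
and
\begin{equation}\label{abs}
c\left(\frac r{R(T)}\right)^b\le\bar p(r,T)\le C\left(\frac r{R(T)}\right)^a,\qquad \bar N(r,T)\asymp r^{-d}\,\bar p(r,T).
\end{equation}
\end{theorem}

On taking $r=1$, we see that the averaged porosity and the averaged number of droplets are comparable for large $T$, and that both lie between $cT^{-b/\kappa}$ and $CT^{-a/\kappa}$.

To express the theorem in terms of $\tau$, define $\tau_-$ and $\tau_+$ to be the lower and upper limits of
\[
1+\frac{\log\big(\bar N(r,T)/\bar N(r',T)\big)}{D\log(r'/r)}
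\]
as $r'/r\to\infty$ and $R(T)/r'\to\infty$ with $r\ge1$. Under the scaling hypothesis, both are equal to $\tau$. Theorem \ref{th:main} shows, with no hypothesis, that
\[
1+\frac{d-1}D<\tau_-\le\tau_+<1+\frac dD.
\]

Our last result concerns universality. It applies to a family of scale-invariant merging rules which begins, at $\lambda=0$, with that of Family and Meakin.

\begin{theorem}\label{th:rule}
Suppose that $h(r,r')=\lambda\min(r,r')$ with $\lambda>0$. Then
\[
\theta-\frac2{D(2+d\lambda)}\le\tau_-(\lambda)\le\tau_+(\lambda)<\theta.
\]
Hence, for all $d$ and $D$, there is a sequence $0=\lambda_0<\lambda_1<\dots$ such that $\tau_+(\lambda_i)<\tau_-(\lambda_{i+1})$ for all $i$.
\end{theorem}

For example, when $D=3$ and $\lambda>3$, we have $\tau_->7/6$ for $d=1$ and $\tau_->19/12$ for $d=2$.

\subsection{Remarks on the scope of the results}

We do not prove that $\tau_-=\tau_+$, and we do not determine these numbers for $h=0$. In particular, we neither confirm nor exclude the values in \cite{BB} for that rule. Theorem \ref{th:rule} changes the merging rule at every scale, while leaving the exponents in Theorem \ref{th:growth} unchanged. It does not decide whether $\tau$ is sensitive to changes made only at the scale of a raindrop.

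The time average is essential to our method. When two of the largest droplets merge, they leave behind a dry region of comparable size. We control the effect of such events over a time interval, but we do not exclude that they concentrate near some exceptional deterministic times.

\subsection{Plan of the paper}

In Section \ref{sec:growth} we prove Theorem \ref{th:growth} and outline the proof of Theorem \ref{th:main}. Section \ref{sec:intake} contains estimates on the ways in which a droplet can acquire mass. We use these to bound the uncovered area from above in Section \ref{sec:upper} and from below in Section \ref{sec:lower}. Theorem \ref{th:main} is deduced in Section \ref{sec:power} and Theorem \ref{th:rule} in Section \ref{sec:rule}. The appendices contain the construction of the process and the standard facts about Poisson processes which we need.

\section{The largest droplets and an outline of the main proof}\label{sec:growth}

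Write $|U|$ for the volume of a set $U\subseteq\R^d$ and $\omega$ for the volume of the unit ball. Note that
\begin{equation}\label{massvol}
s_X=r_X^\kappa\,|B_X|/\omega.
\end{equation}
We regard a droplet as the set of raindrops from which it was formed. In a merger, we say that the heavier droplet \emph{absorbs} the lighter and keeps its identity. Ties are decided in favour of the droplet containing the earliest raindrop.

\subsection{Two deterministic lemmas}

\begin{lemma}\label{le:move}
When $X$ absorbs $Y$, its centre moves by at most $Cr_X^{1-D}s_Y$ and its radius increases by an amount of order $r_X^{1-D}s_Y$. Moreover, there is a constant $K$ such that all the raindrops of any droplet $X$ fell within distance $Kr_X$ of $x_X$.
\end{lemma}

\begin{proof}
Write $Z$ for the merged droplet. Set $q=s_Y/s_X\le1$ and $\alpha=2^{1/D}-1$. We have $|x_X-x_Y|\le(2+\lambda)r_X$, so
\[
|x_Z-x_X|\le(2+\lambda)qr_X,\qquad |x_Z-x_Y|\le(2+\lambda)r_X.
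\]
Since $r_Z=(1+q)^{1/D}r_X$ and $r_Y=q^{1/D}r_X$, concavity gives
\[
\alpha qr_X\le r_Z-r_X\le qr_X,\qquad r_Z-r_Y\ge\alpha r_X.
\]
The first claim follows because $qr_X=r_X^{1-D}s_Y$. For $K=(2+\lambda)/\alpha$, the ball $B(x_Z,Kr_Z)$ contains both $B(x_X,Kr_X)$ and $B(x_Y,Kr_Y)$, so the second claim follows by induction.
\end{proof}

\begin{lemma}\label{le:store}
Let $U\subseteq\R^d$ and $r\ge1$, and let $U'$ be the $(K+1)r$-neighbourhood of $U$. At any moment, including between two mergers caused by the same raindrop, the droplets of radius less than $r$ contain at most $2r^\kappa|U'|/\omega$ raindrops which fell in $U$.
\end{lemma}

\begin{proof}
The balls of the droplets concerned lie in $U'$, by Lemma \ref{le:move}. They are disjoint, apart from that of the active droplet. Now use \eqref{massvol}.
\end{proof}

\subsection{Growth of the largest droplets}

\begin{proof}[Proof of Theorem \ref{th:growth}]
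The total mass per unit volume at time $t$ is $t$. By \eqref{massvol} and disjointness,
\begin{equation}\label{small}
\text{droplets of radius less than $r$ carry mass at most $r^\kappa/\omega$ per unit volume.}
\end{equation}
For $r=c_0R(t)$ with $c_0$ small, this is at most $t/4$.

Suppose that a raindrop which fell at $y$ belongs at time $t$ to a droplet with radius in $[\rho,2\rho)$. By Lemma \ref{le:move}, there are at least $\rho^D-1$ other raindrops in $B(y,4K\rho)\times(0,t]$. If $\rho\ge C_0R(t)$ with $C_0$ large, then this set has volume at most $\rho^D/4$. By the Mecke formula and the Poisson tail bound (Appendix \ref{app:poi}), such raindrops have density at most $te^{-c\rho^D}$. On summing over $\rho=2^kC_0R(t)$ and increasing $C_0$ if necessary, we see that droplets of radius at least $C_0R(t)$ carry mass at most $t/4$, and contribute at most $C$ to $S(t)$. All the claims follow.
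\end{proof}

\subsection{Outline of the proof of Theorem \ref{th:main}}

Fix $T$ and write $R=R(T)$. From now on $\rho$ denotes a \emph{dyadic} number, that is, an element of $\{1,2,4,\dots\}$, and sums over $\rho$ are over dyadic numbers. A droplet $X$ has \emph{class} $\rho$ if $\rho\le r_X<2\rho$. Set
\[
F(r)=\int_0^Tp(r,t)\,dt,\qquad A(\rho)=F(2\rho)-F(\rho).
\]
Thus $A(\rho)$ is the proportion of the surface covered by droplets of class $\rho$, integrated in time. For dyadic $r$, set
\begin{equation}\label{HG}
H(r)=\sum_{\rho\ge r}\frac r\rho A(\rho),\qquad G(r)=\sum_{\rho\ge r}\frac r\rho F(\rho)=2F(r)+H(r).
\end{equation}
Up to constants, $H(r)/r$ is the time-integrated perimeter of the droplets of radius at least $r$. Note that it is non-increasing in $r$. By Theorem \ref{th:growth} and \eqref{massvol}, the droplets with radius between $c_0R(t)$ and $C_0R(t)$ cover a proportion at least $c$ of the surface. On integrating over $[T/2,T]$, we find a constant $c_1\in(0,1/2]$ such that
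\begin{equation}\label{Hlow}
H(r)\ge cTr/R\ge cr^\kappa\qquad\text{for all dyadic }r\le c_1R.
\end{equation}

The main step is to show that
\begin{equation}\label{closure}
F(r)\asymp H(r).
\end{equation}
In words, the area left uncovered by the droplets of radius at least $r$ is comparable to that of their collars of width $r$. Since $G(r)=F(r)+G(2r)/2$, we have
\begin{equation}\label{step}
\frac{G(2r)}{G(r)}=1+\frac{H(r)}{2F(r)+H(r)}.
\end{equation}
So \eqref{closure} keeps this ratio away from both $1$ and $2$, which gives $a>0$ and $b<1$.

For the upper bound in \eqref{closure}, we follow the rain. The quantity $F(r)$ is the amount which misses the droplets of radius at least $r$. Smaller droplets can store little of it, so it must pass to larger ones, and we show that the amount which can do so is limited by their perimeter.

For the lower bound, we must show that large droplets are rarely very close together. A droplet gains mass from the rain which falls on it, and this makes it expand about a nearly fixed centre. It also absorbs its neighbours, and this moves its centre. We show that the second effect is concentrated in a small proportion of short time intervals. At other times, two droplets separated by a narrow gap are bound to meet.

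\subsection{Stages in the life of a droplet}

Set $\ell=1+\lambda$ and let $\rho\ge2\ell$. A \emph{stage of class $\rho$} is the part of the life of a droplet during which it has class $\rho$. Since an absorption at most doubles the mass, a stage begins with a merger of two droplets of radius less than $\rho$. We call the raindrops of these two droplets its \emph{initial set}. The stage ends when the droplet is absorbed, or with the absorption which takes its radius to $2\rho$ or more. We count this last absorption as part of the stage. A stage may have zero duration. The following properties are immediate.
\begin{itemize}
\item An initial set has between $\rho^D$ and $2\rho^D$ elements.
\item Distinct stages of the same class have disjoint initial sets.
\item The total mass absorbed during a stage is at most $2(2\rho)^D$.
\end{itemize}
Write $L(\rho)$ for the density of stages of class $\rho$ which begin by time $T$. For dyadic $r\ge2\ell$, set
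\[
E(r)=\sum_{\rho\ge r}\frac r\rho\,\rho^DL(\rho).
\]

The \emph{core} of a droplet $X$ is the ball $B(x_X,r_X-\ell)$. A raindrop which falls in the core is in contact with no other droplet, so it is absorbed by $X$ straight away. We call such an absorption a \emph{direct hit}.

\section{Estimates on the intake of a droplet}\label{sec:intake}

In this section and the next two, we count only raindrops and mergers up to time $T$. Write $F^*(\rho)$ for the density of raindrops which are not direct hits on droplets of radius at least $\rho$.

\begin{lemma}\label{le:basic}
For all dyadic $\rho,r\ge2\ell$, we have
\begin{equation}\label{AL}
cA(\rho)\le\rho^DL(\rho)\le F^*(\rho),\qquad L(\rho)\le F(1),
\end{equation}
and
\begin{equation}\label{EG}
E(r)\le\sum_{\rho\ge r}\frac r\rho F^*(\rho)\le CG(r).
\end{equation}
\end{lemma}

\begin{proof}
Direct hits on droplets of class $\rho$ have density at least $2^{-d}A(\rho)$, and each stage receives at most $C\rho^D$ of them. This gives the first inequality. For the second, note that no member of an initial set of class $\rho$ was a direct hit on a droplet of radius at least $\rho$. For the third, note that the earliest member of an initial set fell at a dry point, since otherwise it would have merged at once with earlier raindrops.

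The part of $B_X$ outside the core has volume at most $d\ell|B_X|/r_X$. Hence, for $\rho\ge r$,
\[
F^*(\rho)\le F(\rho)+CH(\rho)/\rho\le F(\rho)+CH(r),
\]
and \eqref{EG} follows from \eqref{HG}.
\end{proof}

The next estimate shows that a droplet obtains little of its mass from much smaller neighbours. It will be used in both halves of \eqref{closure}.

\begin{lemma}\label{le:intake}
Let $\rho\ge2\ell$ be dyadic and let $r\in[1,\rho]$. The mass per unit volume which stages of class $\rho$ absorb from droplets of radius less than $r$, other than by direct hits, is at most $Cr\rho^{D-1}L(\rho)$.
\end{lemma}

\begin{proof}
Consider one stage. Write $(x_i,r_i)$ for the centre and radius after its $i$th absorption, with $(x_0,r_0)$ the values at its beginning. Set $\Delta_i=|x_i-x_{i-1}|+r_i-r_{i-1}$. By Lemma \ref{le:move}, $\sum_i\Delta_i\le C\rho$. Set $i_0=0$ and, for as long as possible, let $i_j$ be the first index such that
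\[
\bar\Delta_j:=\sum_{i_{j-1}<i\le i_j}\Delta_i\ge r.
\]
We refer to the moment just after absorption $i_j$ as checkpoint $j$, with checkpoint $0$ at the beginning of the stage. We refer to the stretch from checkpoint $j$ to the next checkpoint, or to the end of the stage if there is none, as period $j$. Set $K_1=K+1+\lambda$ and
\[
U_j=B\big(x_{i_j},\,r_{i_j}+(K_1+1)r\big),\qquad U_{-1}=\emptyset.
\]
For every state $(x_i,r_i)$ held during period $j$, we have
\begin{equation}\label{nest}
B(x_i,r_i+K_1r)\subseteq U_j\subseteq B\big(x_i,r_i+(K_1+2)r\big).
\end{equation}

Take a raindrop which fell at $y$ and is absorbed during period $j$, as part of a droplet of radius less than $r$ and not as a direct hit. By Lemma \ref{le:move} and \eqref{nest}, we have $y\in U_j$. Let $k\ge0$ be the least index such that $y\in U_k\cap\dots\cap U_j$. There are two cases.

Suppose first that the raindrop fell before checkpoint $k$. Then, at that checkpoint, it belongs to a droplet of radius less than $r$, and $y\in U_k\setminus U_{k-1}$. For $k\ge1$, the $(K+1)r$-neighbourhood of $U_k\setminus U_{k-1}$ lies in an annulus of radius at most $C\rho$ and width at most $C\bar\Delta_k$. For $k=0$, it has volume at most $C\rho^d$. By Lemma \ref{le:store}, applied at each checkpoint, the number of raindrops of this kind is at most
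\[
Cr^\kappa\Big(\rho^d+\rho^{d-1}\sum_k\bar\Delta_k\Big)\le Cr^\kappa\rho^d\le Cr\rho^{D-1},
\]
where we used $\kappa\ge1$ for the last inequality.

Suppose instead that the raindrop fell after checkpoint $k$. Then it fell during one of the periods $k,\dots,j$. By \eqref{nest}, it fell in the annulus
\[
r_i-\ell\le|y-x_i|<r_i+(K_1+2)r,
\]
where $(x_i,r_i)$ is the state just before it fell. This annulus has volume at most $Cr\rho^{d-1}$. On summing over stages, we see that raindrops of this kind have density at most $C(r/\rho)A(\rho)$, which is at most $Cr\rho^{D-1}L(\rho)$ by \eqref{AL}.
\end{proof}

A given stage may be very short, so we cannot simply reverse the first inequality in \eqref{AL}. However, its initial set takes time to accumulate, and must be stored in the meantime in droplets of comparable size.

\begin{lemma}\label{le:history}
There is a constant $\ve\in\{1/2,1/4,\dots\}$ such that, for all dyadic $\rho\ge\max(2\ell,1/\ve)$,
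\[
\rho^DL(\rho)\le C\big(F(\rho)-F(\ve\rho)\big)+CF^*(\rho)/\rho.
\]
\end{lemma}

\begin{proof}
Set $w=\beta\rho^\kappa$, where $\omega(4K)^d\beta=1/8$. Consider a stage of class $\rho$ which begins at time $t\le T$. Its initial set fell in a ball of radius $2K\rho$. Call the stage \emph{sudden} if more than $\rho^D/2$ members of this set fell during $[t-w,t]$.

For a sudden stage, let $(y,t')$ be the earliest of these members. This raindrop is one of those counted by $F^*(\rho)$. It is followed by at least $\rho^D/4$ raindrops in the set $B(y,4K\rho)\times(t',t'+w]$, which has volume $\rho^D/8$. The first property depends only on the rain before time $t'$. The second is independent of that rain and has probability at most $e^{-c\rho^D}$. Hence sudden stages have density at most
\[
e^{-c\rho^D}F^*(\rho)\le C\rho^{-D-1}F^*(\rho).
\]

If the stage is not sudden, then at least $\rho^D/2$ members of its initial set are present at every time in $[t-w,t)$. They lie in droplets of radius less than $\rho$, which are subsets of the initial set. By Lemma \ref{le:store}, at most $C\ve^\kappa\rho^D$ of them lie in droplets of radius less than $\ve\rho$. Choose $\ve$ to make this at most $\rho^D/4$. Then, by \eqref{massvol}, the droplets with radius in $[\ve\rho,\rho)$ which are subsets of the initial set cover a volume at least $\omega\rho^d/4$ throughout $[t-w,t)$. Since initial sets are disjoint, no droplet is counted for two stages. So the stages which are not sudden have density at most $4(F(\rho)-F(\ve\rho))/(\omega\beta\rho^D)$.
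\end{proof}

\section{Upper bound for the uncovered area}\label{sec:upper}

\begin{proposition}\label{pr:upper}
There are constants $r_0<\infty$ and $c_2\in(0,c_1]$ such that $F(r)\le CH(r)$ for all dyadic $r\in[r_0,c_2R]$.
\end{proposition}

\begin{proof}
Let $r$ be dyadic, with $\max(2\ell,1/\ve)\le r\le c_1R$. The raindrops which fall at a point not covered by any droplet of radius at least $r$ have density $F(r)$. By \eqref{small}, those which are still in a droplet of radius less than $r$ at time $T$ have density at most $r^\kappa/\omega$. For each of the others, consider the first merger which puts it in a droplet of radius at least $r$. There are two possibilities. Either this merger begins a stage of class $r$, and the raindrop is in its initial set. Or the raindrop is absorbed by a stage of some class $\rho\ge r$, and is one of those counted in Lemma \ref{le:intake}. Hence
\begin{equation}\label{FE}
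F(r)\le r^\kappa/\omega+2r^DL(r)+C\sum_{\rho\ge r}r\rho^{D-1}L(\rho)\le CH(r)+CE(r),
\end{equation}
where we used \eqref{Hlow}. Next, by Lemma \ref{le:history} and \eqref{EG},
\[
E(r)\le C\sum_{\rho\ge r}\frac r\rho\sum_{\ve\rho\le\rho'<\rho}A(\rho')+\frac{CG(r)}r
\le C\sum_{\rho'\ge\ve r}\frac r{\rho'}A(\rho')+\frac{CG(r)}r.
\]
The last sum equals $H(\ve r)/\ve$, which is at least $H(r)$. Since $G=2F+H$, substitution in \eqref{FE} gives
\[
F(r)\le CH(\ve r)+CF(r)/r.
\]
When $r$ exceeds a suitable constant, the last term is at most $F(r)/2$, and so $F(\ve r)\le F(r)\le CH(\ve r)$. This is the claim, with $\ve r$ in place of $r$.
\end{proof}

\section{Lower bound for the uncovered area}\label{sec:lower}

\subsection{Calm droplets}

Fix $u\ge1$. For dyadic $\rho\ge\max(u,2\ell)$, set
\[
w_\rho=\Lambda u\rho^{\kappa-1},
\]
where $\Lambda$ is a large constant, chosen in the proof of Lemma \ref{le:calm}. A droplet of class $\rho$ is \emph{calm} at time $t$ if the following conditions hold.
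\begin{enumerate}
\item[(i)] We have $t+w_\rho\le T$, and its current stage is still in progress at time $t+w_\rho$.
\item[(ii)] Throughout $[t,t+w_\rho]$, its centre stays within distance $2u$ of its position at time $t$.
\item[(iii)] Its radius increases by more than $6u$ between times $t$ and $t+w_\rho$.
\end{enumerate}

\begin{lemma}\label{le:gap}
If $X$ and $Y$ are distinct droplets, both calm at time $t$, then the distance between $B_X$ and $B_Y$ at time $t$ exceeds $2u$.
\end{lemma}

\begin{proof}
Let $\rho$ be the smaller of their classes. At time $t+w_\rho$, neither has been absorbed, so their balls are still disjoint. By then each centre has moved by at most $2u$, neither radius has decreased, and one radius has increased by more than $6u$.
\end{proof}

\begin{lemma}\label{le:calm}
The total time in $[0,T]$, per unit volume, for which droplets of class $\rho$ are not calm is at most
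\[
C(u/\rho)^{1/(D+1)}\rho^\kappa L(\rho).
\]
\end{lemma}

\begin{proof}
Write $w=w_\rho$ and set $v=\rho(u/\rho)^{1/(D+1)}$, so that $u\le v\le\rho$. We have to obtain the bound $Cv\rho^{\kappa-1}L(\rho)$. We divide the absorptions other than direct hits into \emph{large} ones, of droplets of radius at least $v$, and \emph{small} ones.

Condition (i) fails for a time at most $w$ in each stage. A stage has at most $C(\rho/v)^D$ large absorptions. So the times $t$ at which (i) fails, or a large absorption occurs in $(t,t+w]$, have measure at most
\[
Cw(\rho/v)^D=C\Lambda v\rho^{\kappa-1}
\]
in each stage.

By Lemmas \ref{le:move} and \ref{le:intake}, the lengths of the displacements caused by small absorptions add up to at most $CvL(\rho)$ per unit volume. By Markov's inequality, the times $t$ at which (i) holds and these lengths add up to more than $u$ over $(t,t+w]$ have total measure at most
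\[
(w/u)\,CvL(\rho)=C\Lambda v\rho^{\kappa-1}L(\rho).
\]

It remains to consider direct hits. Fix $t$, condition on the rain up to time $t$, and take a droplet of class $\rho$. Follow it until time $t+w$ or the end of its stage, whichever is earlier. Direct hits arrive at a rate equal to the volume of the core, which is of order $\rho^d$. If the centre is $x$ and the mass is $s$, then a hit at $y$ moves the centre by $(y-x)/(s+1)$. The core is symmetric about $x$, so the sum of these displacements is a martingale. Its second moment is at most
\[
Cw\rho^d\rho^{2-2D}=C\Lambda u\rho^{1-D}.
\]
By Doob's inequality, and since $u\ge1$ and $D\ge2$, its norm ever exceeds $u$ with probability at most $C\Lambda/\rho$.

The compensator of the number of hits is at most $C\Lambda u\rho^{D-1}$. On the event (i), it is at least $c\Lambda u\rho^{D-1}$. By Chebyshev's inequality, the probability that (i) holds but there are fewer than $c\Lambda u\rho^{D-1}/2$ hits is at most $C/(\Lambda\rho)$. Each hit increases the radius by at least $c\rho^{1-D}$. We now fix $\Lambda$ so large that this many hits imply (iii).

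The total time spent by droplets in class $\rho$ is at most $A(\rho)/(\omega\rho^d)\le C\rho^\kappa L(\rho)$ per unit volume, by \eqref{AL}. So the two exceptional events for direct hits account for a time at most $C\rho^{\kappa-1}L(\rho)$. Outside all the exceptional sets listed, the droplet is calm.
\end{proof}

\subsection{Collars}

\begin{proposition}\label{pr:lower}
There is a constant $r_0<\infty$ such that $F(r)\ge cH(r)$ for all dyadic $r\ge r_0$.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$, to be chosen, and let $r\ge\max(2\ell,1/\delta)$. Take $u=\delta r$. In this proof we consider only droplets of radius at least $r$. The \emph{collar} of $X$ is the set
\[
\{y:r_X\le|y-x_X|<r_X+u\},
\]
which has volume at least $cur_X^{d-1}$. By Lemma \ref{le:gap}, at any given time, the collars of the calm droplets are disjoint from each other and from the balls of the calm droplets. Suppose that a point of one of these collars is covered by a droplet $Z$. Then $Z$ is not calm. Moreover, the point is within distance $u$ of a ball disjoint from $B_Z$, and hence within distance $u$ of the boundary of $B_Z$. Such points of $B_Z$ have volume at most $Cur_Z^{d-1}$. Therefore, with sums taken per unit volume,
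\[
p(r,t)\ge cu\sum_{X}r_X^{d-1}-Cu\sum_{Z\text{ not calm}}r_Z^{d-1}.
\]
We integrate over $[0,T]$ and use Lemma \ref{le:calm}, and then \eqref{EG}, to obtain
\begin{align*}
F(r)&\ge c\delta H(r)-C\delta^{1+1/(D+1)}E(r)\\
&\ge c\delta H(r)-C\delta^{1+1/(D+1)}\big(2F(r)+H(r)\big).
\end{align*}
The constants here do not depend on $\delta$. The claim follows on choosing $\delta$ so that $C\delta^{1/(D+1)}\le c/2$.
\end{proof}

\section{Power-law bounds for the size distribution}\label{sec:power}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix a dyadic $r_0\ge2\ell$ large enough for Propositions \ref{pr:upper} and \ref{pr:lower}. Then
\begin{equation}\label{FHG}
F(r)\asymp H(r)\asymp G(r)\qquad\text{for all dyadic }r\in[r_0,c_2R].
\end{equation}
By \eqref{step}, there are constants $0<a\le b<1$ such that $2^a\le G(2r)/G(r)\le2^b$ for all such $r$. On iterating and using \eqref{FHG} again, we obtain \eqref{ratio} for dyadic $r\le r'$ in $[r_0,c_2R]$. In particular, there is a dyadic constant $M$ such that $F(Mr)\ge2F(r)$, and hence
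\begin{equation}\label{band}
F(r)\le\sum_{r\le\rho<Mr}A(\rho),
\end{equation}
for all dyadic $r\in[r_0,c_2R/M]$.

Set $c_*=c_2/(2Mr_0)$. There is nothing to prove unless $c_*R\ge1$, in which case \eqref{band} applies to $r=r_0$. Then \eqref{AL} gives
\[
F(r_0)\le C\sum_{r_0\le\rho<Mr_0}\rho^DL(\rho)\le CF(1).
\]
So $F(r)\asymp F(r_0)$ for $r\in[1,r_0]$. For dyadic $r$ in this range, we also have $H(r_0)/r_0\le H(r)\le F(r_0)+H(r_0)$. Hence \eqref{ratio} and \eqref{FHG} hold for all dyadic scales in $[1,2c_*R]$.

Next, for such a scale $r$,
\[
T\bar N(r,T)\asymp\sum_{\rho\ge r}\rho^{-d}A(\rho).
\]
The sum is at most $r^{-d}H(r)\le Cr^{-d}F(r)$. It is at least $cr^{-d}F(r)$, by \eqref{band} applied to $\max(r,r_0)$. Thus $\bar N(r,T)\asymp r^{-d}\bar p(r,T)$.

Let $r'$ be the largest dyadic number not exceeding $2c_*R$. By \eqref{Hlow} and \eqref{FHG}, we have $cT\le F(r')\le T$. With this choice of $r'$, the estimate \eqref{ratio} gives the bounds on $\bar p$ in \eqref{abs}. Finally, $\bar p$ and $\bar N$ are monotone in $r$, so all these estimates extend from dyadic scales to the whole of $[1,c_*R]$.
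\end{proof}

\section{Dependence on the merging rule}\label{sec:rule}

\begin{proof}[Proof of Theorem \ref{th:rule}]
Fix $t$. Let $\mu$ be the distribution of the radius of the droplet covering $0$ at time $t$, which is a measure on $[1,\infty)$ of mass $1-p(1,t)$. For real $r\ge1$, set
\[
\phi(r)=\int_{[r,\infty)}\frac rv\,\mu(dv),\qquad
g(r)=r\int_r^\infty\frac{p(v,t)}{v^2}\,dv=p(r,t)+\phi(r).
\]
Under the given rule, the balls of any two droplets of radius at least $r$ are at distance at least $\lambda r$. Their collars of width $\lambda r/2$ are therefore disjoint, and are not covered by any such droplet. The collar of $X$ has volume at least $(d\lambda/2)(r/r_X)|B_X|$. Hence $p(r,t)\ge(d\lambda/2)\phi(r)$, that is,
\[
\phi(r)\le b_\lambda g(r),\qquad b_\lambda=\frac2{2+d\lambda}.
\]
Since $rg'(r)=\phi(r)$ almost everywhere, it follows that, for $r\le r'$,
\[
p(r',t)\le g(r')\le\left(\frac{r'}r\right)^{b_\lambda}g(r)\le\frac1{1-b_\lambda}\left(\frac{r'}r\right)^{b_\lambda}p(r,t).
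\]
We average in $t$ and use the comparison of $\bar N$ with $\bar p$ in Theorem \ref{th:main} to deduce that $\tau_-(\lambda)\ge\theta-b_\lambda/D$. On the other hand, Theorem \ref{th:main} gives $\tau_+(\lambda)<\theta$ for every $\lambda\ge0$. Since $b_\lambda\to0$ as $\lambda\to\infty$, the sequence $(\lambda_i)$ can be chosen recursively.
\end{proof}

\appendix

\section{Construction of the process}\label{app:con}

We use the usual method of counting chains of influence, as in the study of random sequential packing \cite{PY}. Fix $T$. The process driven by any finite subset of $\Pi\cap(\R^d\times(0,T])$ is well defined, since each merger reduces the number of droplets. Lemma \ref{le:move} applies to all these finite systems.

Since $D>d$, the Poisson tail bound and the Borel--Cantelli lemma give an almost surely finite random variable $\xi$ such that
\[
\Pi\big(B(y,2Kr)\times(0,T]\big)<r^D\qquad\text{for all $y\in\R^d$ and $r\ge\xi\log(2+|y|)$}.
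\]
So, in any finite system, a droplet which is centred at $y$, or contains a raindrop which fell at $y$, has radius less than $\xi\log(2+|y|)$. It follows that, for some almost surely finite $\xi'$, the mergers caused by a raindrop at $y$ are determined by, and affect only, the droplets with centres in
\[
V(y)=B\big(y,\xi'\log(2+|y|)\big).
\]

Fix $m$. Suppose that two finite systems use the same raindrops in $B(0,n)$ but differ in $B(0,m)$ at some time up to $T$. By tracing the discrepancy backwards, we find raindrops $(y_1,t_1),\dots,(y_j,t_j)$ with $t_1>\dots>t_j$, such that $V(y_1)$ meets $B(0,m)$, each $V(y_{i+1})$ meets $V(y_i)$, and $|y_j|\ge n$. Note that $j$ must be large if $n$ is large. For all sufficiently large $k$, depending on $\xi'$ and $m$, the first $k$ steps of any such chain, counted from the origin, have length at most $(\log k)^2$. The expected number of time-ordered chains with $k$ such steps is
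\[
\big(\omega T(\log k)^{2d}\big)^k/k!,
\]
which is summable in $k$. So, almost surely, there is no discrepancy once $n$ is large. The finite systems therefore converge locally to a limit, which does not depend on the way in which $\R^d$ is exhausted. This limit is adapted to the rain and commutes with translations, and each raindrop causes finitely many mergers.

\section{Standard facts}\label{app:poi}

A Poisson random variable with mean at most $k/2$ is at least $k$ with probability at most $e^{-k/6}$.

The Mecke formula \cite[Theorem 4.1]{LP} states that, for non-negative measurable $f$,
\[
\mathbb E\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})=\int\mathbb Ef(z,\Pi)\,dz.
\]
In particular, if the set $U_t\subseteq\R^d$ is determined by the rain before time $t$, then the expected number of raindrops $(y,t)$ with $y\in U_t$ is $\mathbb E\int|U_t|\,dt$. Also, the compensated sum over $\Pi$ of a square-integrable predictable function $f$ is a martingale, with second moment $\mathbb E\int|f|^2$.

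Finally, the density of a stationary family of objects, possibly weighted, does not depend on how the objects are assigned to locations in $\R^d$, provided that the assignment commutes with translations. This is the mass transport principle. It allows us, for example, to attribute a raindrop to the stage which absorbs it, or a covered point to the droplet which covers it.

\end{document}
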